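# The Index of Dirac Operators on Incomplete Edge Spaces without a Witt Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an index formula for twisted Dirac operators on compact, even-dimensional incomplete edge spaces, with no assumption on the spectrum of the links. We define a class of ideal boundary conditions at the edge and show that it is never empty. Each member gives a self-adjoint extension with compact resolvent, and we compute its index. The proof rests on an estimate, uniform in $\varepsilon$, on the manifolds obtained by removing an $\varepsilon$-neighborhood of the edge.

*Key words:* index theorem; Dirac operators; singular spaces; ideal boundary conditions; eta forms

## 1 Introduction

Index theory on singular spaces, as begun by Cheeger [11], starts with a choice of domain. At an isolated conic point this choice is finite-dimensional, and the index is known for every choice [13, 17]. Along an edge the choice is infinite-dimensional, and the known index formulas for the spin Dirac operator require the operators on the links to be invertible.

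Albin and Gell-Redman [1] proved such a formula under the *geometric Witt condition*, which says that the link operators have no spectrum in $(-1/2,1/2)$. In [2] they weakened this to invertibility, for one distinguished domain. They also allow the operator to be changed by a perturbation that makes the link family invertible, which is possible only when the index of that family vanishes.

In this paper we remove the spectral hypothesis and leave the operator unchanged. The link eigenvalues may cross $0$ and $\pm1/2$, and the link family may have any index.

Let $M$ be a compact, even-dimensional spin manifold whose boundary fibers,
$$Z\hookrightarrow N=\partial M\xrightarrow{\ \phi\ }Y,\qquad f=\dim Z\ge1 .$$
As in [1], the metric on a collar $[0,2)_x\times N$ is
$$g=dx^2+x^2g_Z+\phi^*g_Y .$$
Let $E$ be a Hermitian bundle with a unitary connection, both pulled back from $N$ on the collar. Let $\eth$ be the Dirac operator on $\mathcal S\otimes E$. The Dirac operator of the level set of $x$ acts on $\mathcal L=L^2(N;\mathcal S^+\otimes E)$ and has the form
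$$B_x=x^{-1}A+D+xV. \tag{1.1}$$
Here $A=(A_y)_{y\in Y}$ is the family of link operators, $D$ is the horizontal Dirac operator, and $V$ is a bundle endomorphism.

**Definition.** An *ideal boundary condition* is a self-adjoint involution $J$ of $\mathcal L$ such that

* **(I1)** for some $\kappa\in(0,1/2)$, $J=\operatorname{sgn}A$ on the spectral subspace $\{|A|\ge\kappa\}$;
* **(I2)** $J$ preserves $H^1(N)$, and $\operatorname{Re}\langle Jv,Dv\rangle\ge-C\|v\|^2$ for $v\in H^1(N)$.

Near the edge a spinor of chirality $\pm$ behaves like $x^{\mp A}v$. The domain $\mathcal D_J$, defined in Section 3.1, requires $Jv=\mp v$.

**Theorem 1.1.** *Ideal boundary conditions always exist. For each of them, $\eth$ with domain $\mathcal D_J=\mathcal D_J^+\oplus\mathcal D_J^-$ is self-adjoint and has compact resolvent.*

The index formula involves a variant of the eta invariant. Let $B$ be a Dirac operator on a closed manifold, and let $J$ be a self-adjoint involution satisfying (I2) with $B$ in place of $D$. We show that the projection from $\ker(1+J)$ to the negative spectral subspace of $B$ is Fredholm in $H^{1/2}$. We write $\iota(B,J)$ for its index and set
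$$\eta(B,J)=\eta(B)+\dim\ker B-2\iota(B,J). \tag{1.2}$$

Let $\gamma$ denote Clifford multiplication on $N$ by horizontal vectors. A *partial spectral section* is a smooth family $\Lambda$ of self-adjoint pseudodifferential operators on the fibers that anticommutes with $\gamma$, satisfies $\Lambda^3=\Lambda$, and differs from $\operatorname{sgn}A$ by smoothing operators. Its kernel $W$ is a Clifford module of finite rank over $Y$. Compressing $D$ to $W$ gives a Dirac operator $D_W$ on $Y$. There is an associated eta form $\widehat\eta_\Lambda$ on $Y$, defined in Section 6.2.

We say that $\Lambda$ *reduces* $J$ if $J=\Lambda$ on $W^\perp$. We then write $J_W$ for the restriction of $J$ to $L^2(Y;W)$.

Finally, following [1], let $\nabla^{v_+}$ be the compression of the Levi-Civita connection at $x=0$ to $\langle\partial_x\rangle\oplus\frac1xTN/Y$, and let $\nabla^{\rm pt}$ be its block diagonal part. We normalize transgression forms by $dT\widehat A(\nabla^0,\nabla^1)=\widehat A(\nabla^1)-\widehat A(\nabla^0)$ and put
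$$I(M,E)=\int_M\widehat A(M)\operatorname{ch}(E)+\int_{\partial M}\phi^*\widehat A(Y)\,T\widehat A(\nabla^{v_+},\nabla^{\rm pt})\operatorname{ch}(E).$$

**Main Theorem.** *Let $J$ be any ideal boundary condition.*

1. *The limit $\eta_{\rm ad}(J)=\lim_{\varepsilon\to0}\eta(B_\varepsilon,J)$ exists, and*
$$\operatorname{Ind}(\eth\colon\mathcal D_J^+\to L^2)=I(M,E)-\tfrac12\eta_{\rm ad}(J). \tag{1.3}$$
2. *Suppose that $Y$ is spin and that $\Lambda$ reduces $J$. Then*
$$\operatorname{Ind}(\eth\colon\mathcal D_J^+\to L^2)=I(M,E)-\frac12\int_Y\widehat A(Y)\,\widehat\eta_\Lambda-\frac12\eta(D_W,J_W). \tag{1.4}$$
3. *Suppose that $Y$ is spin. If $f$ is even, or if $f$ is odd and the link family has index zero in $K^1(Y)$, then every $J$ is reduced by some $\Lambda$.*

In the case left out of part 3, formula (1.4) acquires one more term, an eta invariant on $Y\times\mathbb S^1$ (Remark 6.3).

If $A$ is invertible we may take $J=\Lambda=\operatorname{sgn}A$. Then $W=0$ and $\widehat\eta_\Lambda$ is the Bismut–Cheeger form. This recovers the Main Theorem of [1], and $\mathcal D_J$ is the domain used in [2] (Remark 5.3). The next corollary describes two situations outside those results.

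**Corollary 1.2.** *Let $Y$ be spin.*

1. *Let $\Lambda$ be a partial spectral section with $W=0$ that satisfies (I1). Then $J=\Lambda$ is an ideal boundary condition, local along $Y$, and its index is $I(M,E)-\frac12\int_Y\widehat A(Y)\widehat\eta_\Lambda$. The dimension of $\ker A_y$ need not be constant.*
2. *Suppose that $W=\ker A$ has constant rank. Let $\Lambda$ be $\operatorname{sgn}A$ on $W^\perp$ and zero on $W$, and let $J_W=2\cdot\mathbf 1_{[0,\infty)}(D_W)-1$. Then $J=\Lambda\oplus J_W$ is an ideal boundary condition, and its index is*
$$I(M,E)-\frac12\int_Y\widehat A(Y)\,\widehat\eta_\Lambda-\frac{\eta(D_W)+\dim\ker D_W}2 .$$

The second case includes links that are K3 surfaces, or two-spheres on which $E$ has non-zero degree. For these, no perturbation that respects the grading makes the link family invertible.

With circle links the formula can be made explicit. Let $Y$ be a closed oriented surface in a closed oriented four-manifold $X$. Suppose that $X\setminus Y$ carries a spin structure that extends across no component of $Y$. The link operators then have kernel. Let $\alpha$ be a connection form on the unit normal bundle, extended to $M$ so that it is independent of $x$ on the collar. Let $g_Z=\beta^2\alpha^2$, so that the cone angle is $2\pi\beta$.

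**Corollary 1.3.** *Let $\beta>0$. Let $\nu\in C^\infty(M;\mathbb R)$ be pulled back from $Y$ on the collar, with $-\beta/2<\nu<1+\beta/2$ there. The Dirac operator twisted by the connection $d+i\nu\alpha$ has a local ideal boundary condition of index $([Y]^2-\operatorname{sign}X)/8$. For the untwisted operator this index equals*
$$-\frac1{24}\int_Mp_1(M)+\frac{\beta^2+2}{24}[Y]^2 .$$

We now describe the proofs. As in [1], we cut off to $M_\varepsilon=\{x\ge\varepsilon\}$, apply the Atiyah–Patodi–Singer theorem, and let $\varepsilon\to0$. The parametrix of [1] is not available here. Instead we impose on $M_\varepsilon$ the condition given by $J$, transported by $\varepsilon^{-A}$ on the small eigenspaces.

The main new step is Proposition 4.2, an estimate for these problems that is uniform in $\varepsilon$. It holds because $A$ anticommutes with $\gamma$, so that $x^{-A}$ preserves the quadratic form of $D$ to leading order. It needs spectral gaps only locally on $Y$, where they always exist. The estimate gives norm convergence of the resolvents, and hence both self-adjointness and the equality of indices. Formula (1.4) then follows from a theorem of B. Liu [18] on adiabatic limits.

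Several other works treat edges without a Witt condition. For the signature operator, where the link kernels have constant rank, see [3, 12]. Krainer and Mendoza [16] develop a Fredholm theory for first-order wedge operators with variable indicial roots. They assume that no root lies on the boundary of the critical strip, which here means $\pm1/2\notin\operatorname{spec}A_y$. Bera and Walpuski [7] study local and spectral conditions on residues for Dirac operators twisted by a line bundle ramified in codimension two; see also [21]. The condition in Corollary 1.2(2) is the analogue of their spectral condition.

We also borrow several ideas. Spectral sections are due to Melrose and Piazza [19, 20]. The eta invariant of $D_W$ appears in Dai's adiabatic limit formula [14]. The fact that $DA+AD$ is a vertical operator is exploited in [8] and, on edge spaces, in [9]. Adjoining a family of points to cancel a kernel bundle is a device from [10]. Unlike [2], we treat a single operator and a single singular stratum.

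## 2 The Dirac operator near the edge

On the collar we trivialize by parallel transport in $x$, multiply sections by $x^{f/2}$, and identify $\mathcal S^-$ with $\mathcal S^+$ by $c(\partial_x)$. Square-integrable spinors of either chirality become elements of $L^2(dx;\mathcal L)$, and
$$\eth^\pm=\pm\partial_x+B_x=\pm T^\pm+D+xV,\qquad T^\pm=\partial_x\pm x^{-1}A. \tag{2.1}$$

The decomposition (1.1) is the standard one [8]. The operators $A$, $D$, $V$ are symmetric and independent of $x$. In a local orthonormal frame $e_i$ of $TY$ we have $D=\sum\gamma(e_i)\nabla_{e_i}$. Here $\nabla$ is a unitary Clifford connection on the bundle $\mathcal H\to Y$ with fibers $L^2(Z_y;\mathcal S^+\otimes E)$.

Since $\gamma(e_i)A=-A\gamma(e_i)$, the operator
$$DA+AD=\sum\gamma(e_i)[\nabla_{e_i},A] \tag{2.2}$$
is a vertical differential operator of order one.

Smooth families of vertical pseudodifferential operators of order zero are bounded on $H^s(N)$ for $|s|\le1$. If $K$ and $K'$ are such families and $\gamma K=K'\gamma$, then
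$$DK-K'D=\sum\gamma(e_i)[\nabla_{e_i},K]\quad\text{is bounded on }\mathcal L. \tag{2.3}$$
This applies to $K=\varphi(A)$ and $K'=\varphi(-A)$ when $\varphi$ is smooth and is constant near $+\infty$ and near $-\infty$.

Each $A_y$ has discrete spectrum. So, given $\kappa'<1/2$, we can cover $Y$ by finitely many balls $U_j$ and choose $\mu_j\in(\kappa',1/2)$ such that
$$\pm\mu_j\notin\operatorname{spec}A_y\qquad\text{for }y\in U_j. \tag{2.4}$$
Over $U_j$, the spectral projections $P_{j,-},P_{j,0},P_{j,+}$ of $A$ for $(-\infty,-\mu_j)$, $(-\mu_j,\mu_j)$, $(\mu_j,\infty)$ are smooth families. They satisfy $\gamma P_{j,\sigma}=P_{j,-\sigma}\gamma$, and $P_{j,0}$ has finite rank. We fix real functions $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$.

## 3 Ideal boundary conditions

### 3.1 The domain

Put $\mathcal B^\pm=\ker(J\pm1)$. Condition (I1) has two consequences that we use repeatedly. First, $\mathcal B^+$ is orthogonal to $\{A\ge\kappa\}$, and $\mathcal B^-$ is orthogonal to $\{A\le-\kappa\}$. Second,
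$$\varphi(A)\text{ commutes with }J\text{ if }\varphi\text{ is bounded and }\varphi=1\text{ on }[-\kappa,\kappa]. \tag{3.1}$$

Call $\rho\in C_c^\infty((-1/2,1/2);[0,1])$ a *cutoff* if $\rho=1$ on $[-\kappa,\kappa]$. The function $x\mapsto\|x^{\pm A}\rho(A)\|$ is square integrable on $(0,1)$, and
$$\partial_x\big(x^{\pm A}\rho(A)u\big)=x^{\pm A}\rho(A)T^\pm u. \tag{3.2}$$
Hence, if $u$ and $T^\pm u$ are in $L^2$, the *residue*
$$r^\pm_\rho(u)=\lim_{x\to0}x^{\pm A}\rho(A)u(x)$$
exists in $\mathcal L$. We define
$$\mathcal D_J^\pm=\big\{u\in L^2\cap H^1_{\rm loc}:\ T^\pm u,\ Du\in L^2(\{x<1\}),\ \ r_\rho^\pm(u)\in\mathcal B^\pm\text{ for every cutoff }\rho\big\},$$
where $u$ is a section of $\mathcal S^\pm\otimes E$ over the interior of $M$.

Replacing $(A,D,V,J)$ by their negatives preserves all our hypotheses and exchanges the two chiralities. It therefore suffices to prove estimates in positive chirality.

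### 3.2 Existence

**Proposition 3.1.** *For every $\kappa\in(0,1/2)$ there is a self-adjoint involution satisfying (I1) and (I2).*

*Proof.* Choose an even $k\in C_c^\infty((-\kappa,\kappa);[0,1])$ that equals $(1-\lambda^2)^{1/4}$ near $0$ and is less than $1$ away from $0$. Then $s(\lambda)=\operatorname{sgn}(\lambda)(1-k(\lambda)^4)^{1/2}$ is smooth and odd, and $s^2+k^4=1$.

Take the cover (2.4) with $\kappa'=\kappa$. Over the ball $U_j$, the range of $P_{j,0}$ is a trivial bundle of Clifford modules. So for large $m$ there are isometric, $\gamma$-linear embeddings $i_j$ of these bundles into $W_0=\mathbb{C}l(TY)\otimes\mathbb C^m$, with mutually orthogonal ranges. Choose real $\tilde\chi_j\in C^\infty_c(U_j)$ equal to $1$ on $\operatorname{supp}\chi_j$, and put
$$K=\sum\chi_j\,i_j\,k(A),\qquad s'=\sum\tilde\chi_j\,i_j\,s(A)\,i_j^*.$$
Then $K$ is $\gamma$-linear, $K^*K=k(A)^2$, and $Ks(A)=s'K$. The endomorphism $s'$ of $W_0$ is self-adjoint and anticommutes with $\gamma$.

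In the rest of this proof we set $\operatorname{sgn}0=1$. Let $D_0$ be a self-adjoint Dirac operator on $W_0$, let $F=\operatorname{sgn}D_0$, and define
$$J_0=s(A)+K^*FK,\qquad J=\operatorname{sgn}J_0 .$$
On $\{|A|\ge\kappa\}$ we have $K=0$ and $J_0=\operatorname{sgn}A$. This gives (I1).

The principal symbol of $F$ is $i\gamma(\xi)/|\xi|$. It anticommutes with $s'$ and commutes with the endomorphism $KK^*$. Hence
$$J_0^2-1=K^*\big(s'F+Fs'+FKK^*F-KK^*\big)K\in K^*\Psi^{-1}(Y;W_0)K .$$
This operator maps $\mathcal L$ boundedly to $H^1(N)$. So does $J-J_0=(1-J_0^2)J(1+|J_0|)^{-1}$. Thus $J$ preserves $H^1(N)$, and $\langle(J-J_0)v,Dv\rangle=O(\|v\|^2)$.

The operator $s(A)D+Ds(A)$ is bounded by (2.3), and the same computation shows that $KD-D_0K$ is bounded. Therefore
$$\operatorname{Re}\langle Jv,Dv\rangle=\langle FKv,D_0Kv\rangle+O(\|v\|^2)\ge-C\|v\|^2 .\qquad\square$$

### 3.3 The relative index

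Let $B$ be the sum of a self-adjoint Dirac operator on a closed manifold and a bounded self-adjoint operator. Its domain is $H^1$, so by interpolation $|B|^{1/2}$ has domain $H^{1/2}$. Let $\Pi_<$ and $\Pi_\ge$ be its spectral projections for $(-\infty,0)$ and $[0,\infty)$.

Call a self-adjoint involution $J$ *compatible* with $B$ if it preserves $H^1$ and $\operatorname{Re}\langle Jv,Bv\rangle\ge-C\|v\|^2$. Such a $J$ is bounded on $H^1$ and on $H^{1/2}$, and the inequality extends to $H^{1/2}$. Put $\mathcal B^\pm_{1/2}=\ker(J\pm1)\cap H^{1/2}$.

An ideal boundary condition is compatible with every $B_\varepsilon$, because (I1) gives $\operatorname{Re}\langle Jv,Av\rangle\ge-\kappa\|v\|^2$.

For bounded self-adjoint $Q$, we write $\operatorname{sf}(B,B+Q)$ for the net number of eigenvalues that pass from $(-\infty,0)$ to $[0,\infty)$ along the linear path.

**Lemma 3.2.** *Let $J$ be compatible with $B$.*

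* (a) *The maps $\Pi_<\colon\mathcal B^+_{1/2}\to\Pi_<H^{1/2}$ and $\Pi_\ge\colon\mathcal B^-_{1/2}\to\Pi_\ge H^{1/2}$ are Fredholm, with opposite indices. The first index is $\iota(B,J)$.*
* (b) *If $B$ is invertible and $\operatorname{Re}\langle Jv,Bv\rangle\ge0$ for all $v$, then $\iota(B,J)=0$.*
* (c) *The index $\iota(B,J)$ is constant along paths of compatible involutions that are norm continuous on $H^{1/2}$. Moreover $\iota(B+Q,J)=\iota(B,J)+\operatorname{sf}(B,B+Q)$.*
* (d) *If $B$ is a Dirac operator, then $\eta(-B,-J)=-\eta(B,J)$.*

*Proof.* Let $S=\Pi_\ge-\Pi_<$. For $0\le t\le1$,
$$\operatorname{Re}\langle(S+tJ)v,Bv\rangle\ge\big\||B|^{1/2}v\big\|^2-C\|v\|^2 . \tag{3.3}$$
It follows that $\|v\|_{1/2}\le C(\|(S+tJ)v\|_{1/2}+\|v\|)$. So $S+tJ$ is a path of semi-Fredholm operators on $H^{1/2}$. Since $S$ is invertible, $S+J$ is Fredholm of index zero. It equals $-2\Pi_<$ on $\mathcal B^+_{1/2}$ and $2\Pi_\ge$ on $\mathcal B^-_{1/2}$, which proves (a).

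In case (b), inequality (3.3) holds with $C=0$. Then $S+J$ is injective, hence invertible.

The first claim in (c) is homotopy invariance of the index. For the second, consider an interval of $t$ on which some $c>0$ is not an eigenvalue of $B+tQ$. By the resolvent formula, $\mathbf 1_{(-\infty,c)}(B+tQ)$ is norm continuous on $H^{1/2}$. Its index, as a map from $\mathcal B^+_{1/2}$ to the corresponding spectral subspace, is therefore constant. This index is $\iota(B+tQ,J)$ minus the number of eigenvalues in $[0,c)$, and the claim follows.

Finally, (a) gives $\iota(-B,-J)=-\iota(B,J)+\dim\ker B$, which implies (d). $\square$

## 4 Mapping properties of $\eth$ on $M_\varepsilon$

Fix an ideal boundary condition $J$. Choose a real odd $a\in C_c^\infty(\mathbb R)$ with $a(\lambda)=\lambda$ on $[-\kappa,\kappa]$, and put $G_t=t^{a(A)}$. For $\varepsilon,t\in(0,1]$ define
$$\mathcal D^\pm_{\varepsilon,t}=\{u\in H^1(M_\varepsilon;\mathcal S^\pm\otimes E):\ u(\varepsilon)\in G_t^{\mp1}\mathcal B^\pm\},\qquad \mathcal D_\varepsilon=\mathcal D_{\varepsilon,\varepsilon}.$$
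Let $\operatorname{Ind}_{\rm APS}(\varepsilon)$ be the index of $\eth^+$ on $M_\varepsilon$ with the condition $\Pi_\ge u(\varepsilon)=0$. In this section the spectral projections $\Pi_<,\Pi_\ge$ are those of $B_\varepsilon$.

### 4.1 The problem for fixed $\varepsilon$

The next proposition uses standard arguments for elliptic boundary problems; compare [6].

**Proposition 4.1.** *The operator $\eth$ is self-adjoint on $\mathcal D_{\varepsilon,t}$, and*
$$\operatorname{Ind}(\eth\colon\mathcal D^+_{\varepsilon,t}\to L^2)=\operatorname{Ind}_{\rm APS}(\varepsilon)+\iota(B_\varepsilon,J).$$

*Proof.* Constants in this proof may depend on $\varepsilon$ and $t$. Let $\mathcal C=G_t^{-1}\mathcal B^+_{1/2}$. Since $a$ is odd, $G_t^{-1}DG_t^{-1}-D$ is bounded by (2.3). Also $\mathcal C$ is orthogonal to $\{A\ge\kappa\}$. With (I2), this gives $\langle z,B_\varepsilon z\rangle\le C\|z\|^2$ on $\mathcal C$. Hence
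$$\|z\|_{1/2}\le C(\|\Pi_<z\|_{1/2}+\|z\|),\qquad z\in\mathcal C. \tag{4.1}$$
So $\Pi_<G_t^{-1}\colon\mathcal B^+_{1/2}\to\Pi_<H^{1/2}$ is a continuous family of semi-Fredholm maps. As $G_1=1$, they all have index $\iota(B_\varepsilon,J)$.

We use two standard estimates for $u\in H^1(M_\varepsilon)$ [6]:
$$\|\Pi_<u(\varepsilon)\|_{1/2}\le C(\|\eth^+u\|+\|u\|),\qquad \|u\|_1\le C(\|\eth^+u\|+\|u\|+\|\Pi_\ge u(\varepsilon)\|_{1/2}). \tag{4.2}$$
For $0\le\theta\le1$ consider
$$\Phi_\theta\colon H^1\oplus\mathcal C\to L^2\oplus H^{1/2},\qquad \Phi_\theta(u,z)=\big(\eth^+u,\ u(\varepsilon)-\Pi_<z-\theta\,\Pi_\ge z\big).$$
Up to the terms $\|u\|+\|z\|$, the norm of $\Phi_\theta(u,z)$ controls $\|\Pi_<z\|_{1/2}$ by the first estimate in (4.2). It then controls $\|z\|_{1/2}$ by (4.1), and $\|u\|_1$ by the second estimate. So every $\Phi_\theta$ is semi-Fredholm.

The operator $\Phi_0$ is triangular and has index $\operatorname{Ind}_{\rm APS}(\varepsilon)+\iota(B_\varepsilon,J)$. Since the trace map is onto $H^{1/2}$, the kernel and cokernel of $\Phi_1$ are isomorphic to those of $\eth^+$ on $\mathcal D^+_{\varepsilon,t}$. This proves the index formula.

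The same argument applies to $\eth^-$, with $\Pi_<$ and $\Pi_\ge$ exchanged. By Lemma 3.2(a) it gives the opposite index. Thus $\eth$ on $\mathcal D_{\varepsilon,t}$ is Fredholm of index zero. It is symmetric, because $G_t^{-1}\mathcal B^+\perp G_t\mathcal B^-$. It follows that $L^2=\ker\eth\oplus\operatorname{Ran}\eth$, and a symmetric operator with this property is self-adjoint. $\square$

### 4.2 The uniform estimate

Write $T=T^+$.

**Proposition 4.2.** *There are $C$ and $\mu<1/2$ with the following property. Let $\varepsilon\le1/2$, and let $u\in\mathcal D_\varepsilon^+$ be supported in $\{x<1\}$. Then*
$$\|Tu\|+\|Du\|+\sup_{\varepsilon\le x\le1}x^\mu\|u(x)\|_{\mathcal L}\le C(\|\eth u\|+\|u\|).$$

*Proof.* All constants are now independent of $\varepsilon$. Choose $\kappa<\kappa_1<\kappa'<1/2$, take the cover (2.4), and let $\mu=\max\mu_j$. Put
$$X(u)=2\operatorname{Re}\langle Tu,Du\rangle,\qquad q(v)=\langle v,Dv\rangle_{\mathcal L}\quad(v\in H^{1/2}(N)).$$
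We will prove that
$$X(u)\ge-\tfrac12\|Tu\|^2-C\|u\|^2. \tag{4.3}$$
Since $\|(T+D)u\|^2=\|Tu\|^2+\|Du\|^2+X(u)$, this bounds $\|Tu\|$ and $\|Du\|$. The integrations by parts below hold for smooth sections, and extend by density to $H^1([\varepsilon,1]\times N)$.

*Step 1: localization.* Since $\sum\chi_jd\chi_j=0$,
$$X(u)=\sum_jX(\chi_ju),\qquad q(v)=\sum_jq(\chi_jv). \tag{4.4}$$
Note that $\chi_ju$ need not satisfy the boundary condition.

Fix $j$ and put $u_\sigma=P_{j,\sigma}\chi_ju$. The projections commute with $T$, and $DP_{j,\sigma}-P_{j,-\sigma}D$ is bounded over $\operatorname{supp}\chi_j$. Hence
$$X(\chi_ju)=X(u_0)+2\operatorname{Re}\big(\langle Tu_+,Du_-\rangle+\langle Du_+,Tu_-\rangle\big)+O(\|Tu\|\|u\|). \tag{4.5}$$

*Step 2: large eigenvalues.* The section $u(\varepsilon)$ is orthogonal to $\{A\ge\kappa\}$, so $u_+(\varepsilon)=0$. In the middle term of (4.5), the terms containing $\partial_x$ therefore integrate to zero. What remains is
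$$2\operatorname{Re}\langle x^{-1}(DA+AD)u_+,u_-\rangle.$$
By (2.2), ellipticity on the fibers, and the bound $A\ge\mu_j$ on the range of $P_{j,+}$, its absolute value is at most $C\|x^{-1}Au_+\|\|u\|$. Integrating by parts once more,
$$\operatorname{Re}\langle Tu_+,x^{-1}Au_+\rangle=\|x^{-1}Au_+\|^2+\tfrac12\langle x^{-2}Au_+,u_+\rangle\ge\|x^{-1}Au_+\|^2 .$$
So $\|x^{-1}Au_+\|\le\|Tu\|$, and the middle term of (4.5) is $O(\|Tu\|\|u\|)$.

*Step 3: small eigenvalues.* Put $v_j=x^Au_0$, so that $Tu_0=x^{-A}\partial_xv_j$. Let
$$m=\sum_j\sup_x\|v_j(x)\|_{\mathcal L}.$$
We have $\|\partial_xv_j(x)\|\le x^{-\mu}\|Tu(x)\|$ and $\|v_j(x)\|\le x^{-\mu}\|u(x)\|$. Compare $v_j(x)$ with its average over an interval in $[\varepsilon,1]$ of length $\ell\le1/2$ that contains $x$. The Cauchy–Schwarz inequality gives
$$m\le C\ell^{1/2-\mu}\|Tu\|+C\ell^{-1/2-\mu}\|u\|. \tag{4.6}$$

Next, over $U_j$,
$$x^{-A}P_{j,0}=\frac1{2\pi i}\oint_{|\zeta|=\mu_j}x^{-\zeta}(\zeta-A)^{-1}d\zeta .$$
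Hence $\|[\nabla,x^{-A}P_{j,0}]\|\le Cx^{-\mu}$ over $\operatorname{supp}\chi_j$. By (2.3),
$$Du_0=x^AP_{j,0}Dv_j+R(x)v_j,\qquad\|R(x)\|\le Cx^{-\mu}.$$
When we pair this with $Tu_0=x^{-A}\partial_xv_j$, the factors $x^{\pm A}$ cancel. As $x^{-\mu}\in L^2(0,1)$, we obtain
$$X(u_0)=2\operatorname{Re}\langle\partial_xv_j,Dv_j\rangle+O(m\|Tu\|)=-q(v_j(\varepsilon))+O(m\|Tu\|). \tag{4.7}$$

*Step 4: the boundary terms.* Take a cutoff $\rho$ that equals $1$ on $[-\kappa_1,\kappa_1]$ and is supported in $(-\kappa',\kappa')$. Put $v=\varepsilon^A\rho(A)u(\varepsilon)$. By the boundary condition and (3.1), $v\in\mathcal B^+_{1/2}$. Also $\chi_jv=\rho(A)v_j(\varepsilon)$, so $\|v\|\le m$. Condition (I2) now gives
$$q(v)\le Cm^2. \tag{4.8}$$

Write $v_j(\varepsilon)=\chi_jv+w_j$. Then $\|w_j\|\le m$, and $w_j$ lies in $\{-1/2\le A\le-\kappa_1\}$. Choose a real $\psi\in C_c^\infty((-1,-\kappa))$ equal to $1$ on $[-1/2,-\kappa_1]$. If $z\in H^{1/2}$ is orthogonal to $\{A\ge\kappa\}$, then $\psi(-A)z=0$. So by (2.3),
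$$\langle z,Dw_j\rangle=\big\langle z,(D\psi(A)-\psi(-A)D)w_j\big\rangle=O(\|z\|\|w_j\|).$$
Taking $z=\chi_jv$ and $z=w_j$ shows that $q(v_j(\varepsilon))=q(\chi_jv)+O(m^2)$. By (4.4) and (4.8),
$$\sum_jq(v_j(\varepsilon))\le Cm^2.$$

*Step 5: conclusion.* Summing over $j$, we have shown that
$$X(u)\ge-C\big(\|Tu\|\|u\|+m\|Tu\|+m^2\big).$$
Taking $\ell$ small in (4.6) gives (4.3).

It remains to bound $u(x)$. We have $\|u_0(x)\|\le x^{-\mu}m$. For the other two components,
$$\partial_x\|u_\pm(x)\|^2=2\operatorname{Re}\langle Tu_\pm,u_\pm\rangle_{\mathcal L}-2x^{-1}\langle Au_\pm,u_\pm\rangle_{\mathcal L}.$$
Integrate from $\varepsilon$ to $x$ for $u_+$, and from $x$ to $1$ for $u_-$. In both cases the last term has the favorable sign, so $\|u_\pm(x)\|^2\le2\|Tu\|\|u\|$. $\square$

## 5 Proof of Theorem 1.1 and equivalence of indices

**Lemma 5.1.** *The operator $\eth$ is symmetric on $\mathcal D_J$.*

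*Proof.* Let $u\in\mathcal D_J^+$ and $w\in\mathcal D_J^-$. We may assume that both are supported in $\{x<1\}$. A symmetric first-order differential operator on a closed manifold is essentially self-adjoint. Applying this to $D$ for almost every $x$ gives $\langle Du,w\rangle=\langle u,Dw\rangle$. It remains to show that
$$\langle T^+u,w\rangle+\langle u,T^-w\rangle=0. \tag{5.1}$$

For almost every $y$, expand in eigenfunctions of $A_y$. The coefficients $p(x)$ of $u$ and $h(x)$ of $w$ along an eigenfunction with eigenvalue $\lambda$ satisfy
$$p,\quad h,\quad p'+\lambda p/x,\quad h'-\lambda h/x\ \in L^2(0,1).$$
Their contribution to (5.1) is $-\lim_{x\to0}p\bar h$.

Suppose $\lambda\ge1/2$. Then $x^\lambda p$ has a limit at $0$, which vanishes because $x^{-\lambda}\notin L^2$. Hence $p=O(x^{1/2})$. Since $h\in L^2$, the limit of $p\bar h$ is zero. The case $\lambda\le-1/2$ is symmetric.

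If $|\lambda|<1/2$, the limit is $(\lim x^\lambda p)(\lim x^{-\lambda}\bar h)$. Apply the residue conditions to a sequence of cutoffs exhausting $(-1/2,1/2)$. For almost every $y$, the first factor vanishes if $\lambda\ge\kappa$ and the second vanishes if $\lambda\le-\kappa$.

The left side of (5.1) is therefore $-\langle r^+_\rho(u),r^-_\rho(w)\rangle$ for any cutoff $\rho$. This is zero because $\mathcal B^+\perp\mathcal B^-$. $\square$

**Theorem 5.2.** *The operator $\eth$ is self-adjoint on $\mathcal D_J$ and has compact resolvent. For all $\varepsilon,t\in(0,1]$,*
$$\operatorname{Ind}(\eth\colon\mathcal D_J^+\to L^2)=\operatorname{Ind}(\eth\colon\mathcal D^+_{\varepsilon,t}\to L^2)=\operatorname{Ind}_{\rm APS}(\varepsilon)+\iota(B_\varepsilon,J).$$

Together with Proposition 3.1, this proves Theorem 1.1.

*Proof.* Fix $\zeta=\pm i$. Let $R_\varepsilon$ be the resolvent at $\zeta$ of $\eth$ on $\mathcal D_\varepsilon$, extended by zero to $L^2(M)$. Let $\varepsilon_n\to0$, let $h_n\to h$ weakly in $L^2(M)$, and put $u_n=R_{\varepsilon_n}h_n$.

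Apply Proposition 4.2 to each chiral part of $u_n$, multiplied by a fixed cutoff function of $x$. We find that $T^\pm u_n^\pm$ and $Du_n^\pm$ are bounded in $L^2(\{\varepsilon_n<x<1/2\})$, and that
$$\int_{x<\delta}|u_n|^2\le C\delta^{1-2\mu}.$$
By interior regularity and Rellich's theorem, a subsequence converges in $L^2(M)$ to some $u\in H^1_{\rm loc}$. It satisfies $(\eth-\zeta)u=h$, and $T^\pm u^\pm$ and $Du^\pm$ are in $L^2$.

For any cutoff $\rho$, (3.2) gives
$$x^A\rho(A)u_n^+(x)=\varepsilon_n^A\rho(A)u_n^+(\varepsilon_n)+\int_{\varepsilon_n}^xs^A\rho(A)\,T^+u_n^+(s)\,ds .$$
The first term on the right lies in $\mathcal B^+$ by (3.1). The integral converges weakly to $\int_0^xs^A\rho(A)T^+u^+\,ds$. Along a further subsequence, the left side converges for almost every $x$. Hence $r_\rho^+(u^+)$ is a weak limit of elements of $\mathcal B^+$, and so lies in $\mathcal B^+$. The same holds in negative chirality, so $u\in\mathcal D_J$.

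Thus $\eth\pm i$ map $\mathcal D_J$ onto $L^2$. By Lemma 5.1, $\eth$ is self-adjoint on $\mathcal D_J$. Let $R$ be its resolvent at $\zeta$. The limit $u=Rh$ does not depend on the subsequence, so
$$R_{\varepsilon_n}h_n\to Rh\ \text{ in norm whenever }\varepsilon_n\to0\text{ and }h_n\to h\text{ weakly}. \tag{5.2}$$

Given $h_n\to h$ weakly, choose $\varepsilon_n\to0$ with $\|(R_{\varepsilon_n}-R)h_n\|\to0$. Then (5.2) gives $Rh_n\to Rh$, so $R$ is compact. It now follows from (5.2) that $(R_{\varepsilon_n}-R)h_n\to0$ for every weakly convergent sequence $h_n$ and every $\varepsilon_n\to0$. That is, $\|R_\varepsilon-R\|\to0$.

The compact operators $R_\varepsilon^*R_\varepsilon$ commute with the grading and converge in norm to $(1+\eth^2)^{-1}$. Choose $c\in(0,1)$ outside the spectrum of the limit. The spectral projections for $(c,1]$ converge in norm, so their supertraces agree for small $\varepsilon$. These supertraces are the indices on $\mathcal D_\varepsilon^+$ and $\mathcal D_J^+$, because non-zero eigenvalues of $\eth^2$ cancel between the chiralities.

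By Proposition 4.1, the index on $\mathcal D^+_{\varepsilon,t}$ is independent of $t$. For $t=1$ the boundary condition does not depend on $\varepsilon$. Stretching the collar then gives a continuous family of Fredholm operators, so the index is also independent of $\varepsilon$. $\square$

**Remark 5.3.** Let $A$ be invertible and $J=\operatorname{sgn}A$. For $u$ as in Proposition 4.2 we have $2\operatorname{Re}\langle\partial_xu,Au\rangle=-\langle Au(\varepsilon),u(\varepsilon)\rangle\ge0$, so $\|x^{-1/2}Au\|\le\|x^{1/2}Tu\|$. Passing to the limit gives $\mathcal D_J\subset x^{1/2}L^2$, and edge elliptic regularity gives $\mathcal D_J\subset x^{1/2}H^1_{\rm e}$. Thus $\mathcal D_J$ is contained in the vertical APS domain of [2]. Both are self-adjoint domains, so they coincide.

## 6 Proof of the Main Theorem: the adiabatic limit

### 6.1 The general formula

For a metric that is not a product near the boundary, the Atiyah–Patodi–Singer theorem [5, 15] reads
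$$\operatorname{Ind}_{\rm APS}(\varepsilon)=\int_{M_\varepsilon}\widehat A(M)\operatorname{ch}(E)+\int_{\partial M_\varepsilon}T\widehat A(\nabla^g,\nabla^{\varepsilon})\operatorname{ch}(E)-\frac{\eta(B_\varepsilon)+\dim\ker B_\varepsilon}2 .$$
Here $\nabla^g$ and $\nabla^\varepsilon$ are the Levi-Civita connections of $g$ and of $dx^2+\varepsilon^2g_Z+\phi^*g_Y$.

By [1, Sections 2.1 and 6], the form $\widehat A(M)$ is smooth up to $\partial M$, and the transgression form on $\partial M_\varepsilon$ converges to $\phi^*\widehat A(Y)\,T\widehat A(\nabla^{v_+},\nabla^{\rm pt})$. Those computations are local and use no spectral hypothesis. So the two integrals tend to $I(M,E)$. Theorem 5.2 and (1.2) give
$$\operatorname{Ind}(\eth\colon\mathcal D_J^+\to L^2)=I(M,E)+o(1)-\tfrac12\eta(B_\varepsilon,J).$$
This proves part 1.

### 6.2 Eta forms

Assume that $Y$ is spin. Then $\mathcal H=\mathcal S_Y\otimes\mathcal H_Z$, where $\mathcal H_Z$ is the bundle of twisted spinors on the fibers. Let $\eth_Z$ be the fiber Dirac operator.

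* If $f$ is odd, then $A=\omega\otimes\eth_Z$ and $\gamma=c\otimes1$, where $\omega$ is the chirality of $\mathcal S_Y$.
* If $f$ is even, then $A=1\otimes\eth_Z$ and $\gamma=c\otimes\tau$, where $\tau$ is the grading of $\mathcal H_Z$.

Vertical operators that anticommute with $\gamma$ thus correspond to operators on $\mathcal H_Z$, which are required to be odd when $f$ is even.

In the following theorem the components of the fiber may have different dimensions of the same parity, including dimension zero. The twisting bundle may be $\mathbb Z_2$-graded.

**Theorem 6.1** (B. Liu [18]). *Let $Q$ be a smooth family of self-adjoint smoothing operators that anticommutes with $\gamma$, and suppose that $A+Q$ is invertible. The perturbed eta form $\tilde\eta(A,Q)$ satisfies*
$$\lim_{\varepsilon\to0}\Big(\frac{\eta(B_\varepsilon)+\dim\ker B_\varepsilon}2+\operatorname{sf}(B_\varepsilon,B_\varepsilon+\varepsilon^{-1}Q)\Big)=\int_Y\widehat A(Y)\,\tilde\eta(A,Q).$$

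This is the combination of Theorems 0.2 and 0.3 of [18] (arXiv numbering), for the trivial group and a one-point base. They show that, for small $\varepsilon$, the expression in parentheses differs from the right side by a Chern–Simons integral. That integral compares the Levi-Civita connection of $\varepsilon^2g_Z+\phi^*g_Y$ with the direct sum connection. It tends to zero, since the difference of the two connections becomes strictly triangular in the limit [8]. For $Q=0$ the form and the theorem are those of Bismut and Cheeger [8].

Let $\Sigma$ be a partial spectral section with $\Sigma^2=1$. The operator $H=\frac12(\Sigma A+A\Sigma)$ commutes with $\Sigma$ and $\gamma$. It differs from $|A|$ by smoothing operators, so it is bounded below. Choose a real $\varphi\in C_c^\infty(\mathbb R)$ with $H+\varphi(H)>0$, and put
$$Q=\Sigma\big(H+\varphi(H)\big)-A,\qquad\widehat\eta(\Sigma)=2\tilde\eta(A,Q).$$
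This $Q$ satisfies the hypotheses of Theorem 6.1. If $A$ is invertible and $\Sigma=\operatorname{sgn}A$, we take $\varphi=0$, so that $Q=0$.

**Lemma 6.2.** $\displaystyle\lim_{\varepsilon\to0}\eta(B_\varepsilon,\Sigma)=\int_Y\widehat A(Y)\,\widehat\eta(\Sigma)$.

*Proof.* The operator $\Sigma D+D\Sigma$ is bounded by (2.3). Hence, for some $c>0$,
$$\operatorname{Re}\langle\Sigma v,(B_\varepsilon+\varepsilon^{-1}Q)v\rangle\ge(c\,\varepsilon^{-1}-C)\|v\|^2 .$$
So for small $\varepsilon$ the operator $B_\varepsilon+\varepsilon^{-1}Q$ is invertible. Lemma 3.2(b) and (c) give $\iota(B_\varepsilon,\Sigma)=-\operatorname{sf}(B_\varepsilon,B_\varepsilon+\varepsilon^{-1}Q)$. Now apply Theorem 6.1. $\square$

Now let $\Lambda$ be any partial spectral section. Write $\mathcal H\oplus W=W^\perp\oplus(W\oplus W)$, and let $\sigma$ exchange the two copies of $W$. On sections of $\mathcal H\oplus W$ put
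$$\widetilde B_\varepsilon=B_\varepsilon\oplus(-D_W),\qquad\Sigma_\Lambda=\Lambda|_{W^\perp}\oplus\sigma .$$

If $f$ is even, then $W=\mathcal S_Y\otimes W_Z$ for a graded subbundle $W_Z\subset\mathcal H_Z$. Adjoin to $N\to Y$ the family of points $Y\to Y$, twisted by $W_Z$ with the opposite grading. The Dirac operator on the enlarged total space is $\widetilde B_\varepsilon$, and $\Sigma_\Lambda$ is a partial spectral section of the enlarged family with square $1$.

If $f$ is odd, then $\Lambda|_{W^\perp}\oplus(\pm\omega)$ are partial spectral sections of the original family with square $1$.

We define
$$\widehat\eta_\Lambda=\begin{cases}\widehat\eta(\Sigma_\Lambda),&f\text{ even},\\[2pt] \frac12\big(\widehat\eta(\Lambda\oplus\omega)+\widehat\eta(\Lambda\oplus(-\omega))\big),&f\text{ odd}.\end{cases}$$

*Proof of part 2 of the Main Theorem.* Let $\Pi_W=1-\Lambda^2$. The operators $A\Pi_W$, $[D,\Pi_W]$, $\Lambda D+D\Lambda$ and $\Lambda A-|A|$ are bounded. So, up to a bounded operator, $\widetilde B_\varepsilon$ is block diagonal. Its block on $W\oplus W$ is $D_W\oplus(-D_W)$, and on $W^\perp$ we have $\operatorname{Re}\langle\Lambda v,B_\varepsilon v\rangle\ge-C_\varepsilon\|v\|^2$.

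Let $F$ be any involution compatible with $D_W$. The operator $\sigma$ anticommutes with $F\oplus(-F)$ and with $D_W\oplus(-D_W)$. Therefore
$$\Lambda|_{W^\perp}\oplus\big(\cos\theta\,(F\oplus(-F))+\sin\theta\,\sigma\big),\qquad0\le\theta\le\pi/2,$$
is a path of involutions compatible with $\widetilde B_\varepsilon$. By Lemma 3.2(c) and (d),
$$\eta(B_\varepsilon,\Lambda\oplus F)-\eta(D_W,F)=\eta(\widetilde B_\varepsilon,\Sigma_\Lambda). \tag{6.1}$$

We claim that the right side tends to $\int_Y\widehat A(Y)\widehat\eta_\Lambda$. For even $f$ this is Lemma 6.2. For odd $f$, conjugation by $\omega$ and Lemma 3.2(d) give
$$\eta(D_W,-\omega)=\eta(-D_W,-\omega)=-\eta(D_W,\omega).$$
The claim then follows by averaging (6.1) over $F=\pm\omega$ and applying Lemma 6.2.

If $\Lambda$ reduces $J$, then (I2) applied to sections of $W$ shows that $J_W$ is compatible with $D_W$. Taking $F=J_W$ in (6.1), we obtain
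$$\eta_{\rm ad}(J)=\int_Y\widehat A(Y)\,\widehat\eta_\Lambda+\eta(D_W,J_W). \tag{6.2}$$
With (1.3), this is (1.4). $\square$

*Proof of part 3.* We begin with an observation. Let $p$ be a smooth family of orthogonal pseudodifferential projections of infinite rank on $\mathcal H_Z$, and let $R>0$. Then $\operatorname{Ran}p\cap\{|\eth_Z|\le R\}$ is contained in a smooth subbundle of $\operatorname{Ran}p$ of finite rank.

To see this, put $k=p\,\varphi(\eth_Z)\,p$, where $\varphi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-R,R]$. By compactness and general position, there is a finite rank bundle $\mathcal C\subset\operatorname{Ran}p$ of smooth sections with $(1-k)\operatorname{Ran}p+\mathcal C=\operatorname{Ran}p$ at every point. The preimage of $\mathcal C$ under $1-k$ is the required bundle.

Let $s$ be as in the proof of Proposition 3.1. It suffices to find a smooth subbundle $W_Z\subset\mathcal H_Z$ of finite rank, graded if $f$ is even, such that $W_Z^\perp$ lies in $\{|\eth_Z|\ge\kappa\}$ and is preserved by $s(\eth_Z)$. For then, with $W=\mathcal S_Y\otimes W_Z$, the family $\Lambda=s(A)(1-\Pi_W)$ is a partial spectral section. It reduces $J$ by (I1).

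If $f$ is even, apply the observation to $p=(1+\tau)/2$ and $R=\kappa$ to obtain $W_Z^+$. Let $W_Z^-$ be the orthogonal complement of $s(\eth_Z)(\mathcal H_Z^+\ominus W_Z^+)$ in $\mathcal H_Z^-$. Then $W_Z=W_Z^+\oplus W_Z^-$ has the required properties.

Suppose $f$ is odd and the family index vanishes. By [19, Proposition 1] there is a spectral section. This is a smooth family of orthogonal projections $P$ equal to $1$ on $\{\eth_Z>R\}$ and to $0$ on $\{\eth_Z<-R\}$, for some $R\ge\kappa$. Apply the observation to $P$ and to $1-P$, and let $W_Z$ be the sum of the two bundles. Then $W_Z^\perp$ lies in $\{|\eth_Z|>R\}$ and is preserved by $2P-1$, which equals $s(\eth_Z)$ there. $\square$

*Proof of Corollary 1.2.* In both cases (I1) holds; in the second we take $\kappa$ smaller than all non-zero eigenvalues of $|A|$. Condition (I2) holds because $\Lambda D+D\Lambda$ and $[D,\Pi_W]$ are bounded and $J_WD_W\ge0$. In the second case $\iota(D_W,J_W)=0$ by definition. Now apply (1.4). $\square$

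**Remark 6.3.** Let $Y$ be spin, let $f$ be odd, and suppose that the link family has non-zero index. Every class in $K^1(Y)$ is the index of a twisted Dirac family on $Y\times\mathbb S^1\to Y$. Choose such a family with the opposite index, and an ideal boundary condition $J'$ for it. The proofs of (6.2) and of part 3 involve only the boundary, so they apply to $J\oplus J'$. Thus (1.4) holds with $\Lambda$, $W$ and $J_W$ taken for $J\oplus J'$, and with the additional term $+\frac12\eta_{\rm ad}(J')$.

### 6.3 Characteristic surfaces in dimension four

*Proof of Corollary 1.3.* The spin structure on the link circles is periodic. So, up to an overall sign, $A$ acts on the $n$-th Fourier mode as $\omega(n+\nu)/\beta$, for $n\in\mathbb Z$. With the same overall sign, let $J$ act on this mode as $\omega\operatorname{sgn}(n+\frac12)$.

This $J$ is a smooth vertical family that anticommutes with $\gamma$, so (I2) holds. The bounds on $\nu$ say that $(n+\nu)/\beta>-1/2$ for $n\ge0$ and $(n+\nu)/\beta<1/2$ for $n<0$. As $Y$ is compact, (I1) holds.

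By Theorem 5.2, the index is that of $\eth^+$ on $M_1$ with the condition $u(1)\in\mathcal B^+$. This condition does not depend on $(\beta,\nu)$, and the allowed pairs $(\beta,\nu)$ form a convex set. By homotopy invariance of the index we may therefore take $\beta=1$ and $\nu=1/2$.

The metric is now smooth on $X$. The connection $d+i\alpha$ extends smoothly to a line bundle $L\to X$ with $c_1(L)$ dual to $\pm[Y]$. In smooth local frames on $X$, the spin structure and the square root of $L$ each have monodromy $-1$ around $Y$. So $\mathcal S\otimes E$ extends to the spinor bundle of a spin$^c$ structure with determinant $L$, and $\eth$ is its Dirac operator.

Since $Y$ has codimension two, $C_c^\infty(X\setminus Y)$ is dense in $H^1(X)$. The only self-adjoint extension therefore has domain $H^1(X)$, and so $\mathcal D_J=H^1(X)$. The Atiyah–Singer theorem gives the index $(c_1(L)^2-\operatorname{sign}X)/8=([Y]^2-\operatorname{sign}X)/8$.

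The last formula follows from the signature formula of Atiyah and LeBrun [4], also proved in [1]:
$$\operatorname{sign}X=\frac13\int_Mp_1(M)+\frac{1-\beta^2}3[Y]^2 .\qquad\square$$
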